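\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{thm:main}{Main Theorem}
\newtheorem{fact}[equation]{Fact}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem*{question}{Question}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\tw}{\mathsf{T}}

\begin{document}

\title[Veering triangulations with a prescribed taut polynomial]{Arbitrarily large veering triangulations with\\ a prescribed taut polynomial}
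\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Parlak found arbitrarily large veering triangulations whose taut polynomial is zero, and asked whether every other taut polynomial is also attained by arbitrarily large veering triangulations. We prove that it is. More generally, let $N$ be any compact oriented 3-manifold with nonempty toral boundary, and let $\omega\colon\pi_1(N)\to\{\pm1\}$ lift to $\zz/4$. We show that the $\omega$-twisted Alexander polynomial of $N$ is the taut polynomial of arbitrarily large veering triangulations, and that all taut polynomials are of this form. In one variable, the taut polynomials are exactly the symmetric Laurent polynomials.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Veering triangulations first appeared in Agol's work on pseudo-Anosov mapping tori \cite{Agol}. They are now understood as combinatorial counterparts of pseudo-Anosov flows. A construction of Agol and Gu\'eritaud produces a veering triangulation from a flow and a suitable finite collection of its closed orbits \cite[Section 4]{LMT_flow}, and a construction of Agol and Tsang goes in the other direction \cite[Theorem 5.1]{AgolTsang}.

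Let $\V$ be a veering triangulation of $M$, and let $\pi\colon\pi_1(M)\to H=H_1(M;\zz)/\text{torsion}$ be the natural projection. Landry, Minsky, and Taylor \cite{LMT} associated to $\V$ its \emph{taut polynomial} $\Theta_\V\in\zz[H]$. In the fibered case it recovers McMullen's Teichm\"uller polynomial \cite{McMullen}. Parlak \cite{Parlak-alex} identified $\Theta_\V$ with the twisted Alexander polynomial $\Delta_M^{\omega_\V\otimes\pi}$, where $\omega_\V\colon\pi_1(M)\to\{\pm1\}$ is the orientation homomorphism of the stable branched surface of $\V$.

In response to a question of Agol, Parlak \cite{Parlak-vanishing} constructed, for every $n\geq8$, a veering triangulation with $n$ tetrahedra and $\Theta_\V=0$. She then asked whether each taut polynomial is shared by infinitely many, and by arbitrarily large, veering triangulations. To our knowledge, zero is the only polynomial for which the answer was known.

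\subsection{The main result}
We answer this question for every taut polynomial, by determining which polynomials occur. Call a pair $(N,\omega)$ \emph{admissible} if $N$ is a compact, connected, oriented 3-manifold whose boundary is a nonempty union of tori, and $\omega\colon\pi_1(N)\to\{\pm1\}\cong\zz/2$ is a homomorphism which lifts to $\zz/4$. The manifold $N$ need not be hyperbolic or irreducible, and $\omega$ may be trivial.

\begin{thm:main}
Let $(N,\omega)$ be admissible. There are veering triangulations $\V_k$ of 3-manifolds $M_k$, with the number of tetrahedra tending to infinity, and epimorphisms $\rho_k\colon\pi_1(M_k)\to\pi_1(N)$ with perfect kernels, such that $\omega_{\V_k}=\omega\circ\rho_k$. In particular, $\rho_k$ identifies $H_1(M_k;\zz)$ with $H_1(N;\zz)$, and
\[\Theta_{\V_k}=\Delta_N^{\omega\otimes\pi}\quad\text{for every }k.\]
\end{thm:main}

Equalities of polynomials are always understood up to a unit of $\zz[H]$. The hypothesis on $\omega$ cannot be weakened, because $(M,\omega_\V)$ is admissible for every veering triangulation $\V$ of $M$; see Lemma \ref{lem:necessary}. Applying the Main Theorem to this pair gives the following.

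\begin{corollary}\label{cor:question}
The taut polynomials of veering triangulations are exactly the polynomials $\Delta_N^{\omega\otimes\pi}$ of admissible pairs. Each of them is the taut polynomial of infinitely many veering triangulations, with arbitrarily many tetrahedra.\qed
\end{corollary}

For example, the multivariable Alexander polynomial of every link in $S^3$ is a taut polynomial. Unlike the construction in \cite{Parlak-vanishing}, ours does not control the exact number of tetrahedra.

\subsection{Taut polynomials in one variable}
When the first Betti number is one, the description becomes purely algebraic.

\begin{corollary}\label{cor:one:variable}
A polynomial $\Theta\in\zz[t^{\pm1}]$ is the taut polynomial of a veering triangulation of a manifold with first Betti number one if and only if $\Theta(t^{-1})=\pm t^j\,\Theta(t)$ for some $j\in\zz$. In that case there are arbitrarily large such triangulations.
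\end{corollary}

In particular, there are arbitrarily large veering triangulations with $\Theta_\V=1$.

\subsection{Connection to the finiteness conjecture}
One motivation for the question in \cite{Parlak-vanishing} was the hope of bounding the size of a veering triangulation of a given manifold by its twisted Alexander polynomials. Such a bound would show that the manifold has finitely many veering triangulations; for this finiteness problem see the recent work of Barthelm\'e, Tsang, and Zung \cite{BTZ}. By Lemma \ref{lem:perfect}, the manifolds $M_k$ and $N$ have the same $\omega'$-twisted Alexander polynomial for \emph{every} homomorphism $\omega'$ to $\{\pm1\}$. So these polynomials alone never bound the number of tetrahedra, whatever their values.

\subsection{Related work}
The Main Theorem is a veering analogue of Kawauchi's hyperbolic imitations of 3-manifolds \cite{Kawauchi}, although the proof is different. We use the surgery of Goodman \cite{Goodman} and Fried \cite{Fried}, often to reglue pieces of geodesic flows in the manner of Handel and Thurston \cite{HandelThurston}. We also rely on Tsang's observation that one dense enough closed orbit destroys all perfect fits \cite{Tsang}. The main difficulty is to destroy the perfect fits without changing the homology of the relevant cover. Other borrowed ideas are credited where they are used.

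\section{The taut polynomial, Anosov flows, and Goodman--Fried surgeries}

All 3-manifolds are connected and oriented. We write $Y-\Lambda$ both for the complement of $\Lambda$ in $Y$ and for its compact exterior.

\subsection{Veering triangulations and the taut polynomial}
We follow the conventions of \cite[Section 2]{Parlak-vanishing}. The dual spine of a veering triangulation $\V$ of $M$ is smoothed into the \emph{stable branched surface} $\B$, and $\omega_\V$ is the first Stiefel--Whitney class of its tangent plane bundle $T\B$.

Given $\omega\colon\pi_1(N)\to\{\pm1\}$, let $\gamma\in\pi_1(N)$ act on $\zz[H]$ as multiplication by $\omega(\gamma)\pi(\gamma)$. The \emph{twisted Alexander polynomial} $\Delta_N^{\omega\otimes\pi}$ is the order of the resulting module $H_1(N;\zz[H])$. We use the taut polynomial only through the following result.

\begin{theorem}[{\cite[Theorem 5.7]{Parlak-alex}}]\label{thm:twisted}
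If $\V$ is a veering triangulation of $M$, then $\Theta_\V=\Delta_M^{\omega_\V\otimes\pi}$.\qed
\end{theorem}

The Bockstein of a class $\omega\in H^1(N;\zz/2)$ is $\omega^2$. Thus $\omega$ lifts to $\zz/4$ if and only if $\omega^2=0$.

\begin{lemma}\label{lem:necessary}
If $\V$ is a veering triangulation of $M$, then $(M,\omega_\V)$ is admissible.
\end{lemma}
\begin{proof}
The cusps of a taut ideal triangulation are tori, so we only need to show that $\omega_\V^2=0$. Recall why $T\B$ has a nowhere zero section. Along the branch locus, take a vector field transverse to it and pointing to the one-sheeted side. It points out of each sector along the two uppermost edges, and into the sector along the other edges \cite[Section 2.2]{Parlak-vanishing}. The two transitions occur at convex corners. Hence the field has index zero on the sector, and extends over it.

It follows that $TM|_\B\cong\rr\oplus L\oplus L$, where $L$ is a line bundle with $w_1(L)=\omega_\V$. As $M$ is parallelizable and deformation retracts to $\B$, we get $\omega_\V^2=w_2(M)=0$.
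\end{proof}

\subsection{Perfect epimorphisms}
We call an epimorphism \emph{perfect} if its kernel is a perfect group. For an epimorphism from $\pi_1(M)$, this means that the associated regular cover of $M$ has trivial first integral homology.

\begin{lemma}\label{lem:perfect}\hfill
\begin{enumerate}
\item A composition of perfect epimorphisms is perfect.
\item If $\rho\colon G'\to G$ is perfect and $r\in G'$, then the induced map $G'/\langle\!\langle r\rangle\!\rangle\to G/\langle\!\langle\rho(r)\rangle\!\rangle$ is perfect.
\item A perfect epimorphism $\rho\colon\pi_1(M)\to\pi_1(N)$ induces an isomorphism on $H_1(\,\cdot\,;\zz)$, under which $\Delta_M^{(\omega\circ\rho)\otimes\pi}=\Delta_N^{\omega\otimes\pi}$ for every $\omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
Extensions and quotients of perfect groups are perfect, which gives (1) and (2). For any $\pi_1(N)$-module $A$ we have $H_1(\ker\rho;A)=H_1(\ker\rho;\zz)\otimes A=0$. So the five-term exact sequence gives $H_1(M;A)\cong H_1(N;A)$, which proves (3).
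\end{proof}

The next lemma lets us drill a curve while knowing only its homotopy class.

\begin{lemma}\label{lem:sphere}
Let $f\colon(M,\partial M)\to(N,\partial N)$ be a map of compact 3-manifolds, and let $S$ be an embedded sphere in the interior of $N$. Let $\widehat N\to N$ be a regular cover, and let $\widehat M\to M$ be its pullback. Let $\xi\subset M$ be either a properly embedded arc, or a knot whose lifts to $\widehat M$ are closed. Suppose that $f\circ\xi$ is homotopic, relative to its endpoints if it has any, to a curve which crosses $S$ exactly once. Then removing all lifts of $\xi$ does not change $H_1(\widehat M;\zz)$.
\end{lemma}
\begin{proof}
It suffices to show that the meridian of each lift $\tilde\xi$ is null-homologous in the complement of all the lifts. Make $f$ transverse to $S$, and let $\hat f\colon\widehat M\to\widehat N$ cover it. The deck group acts freely and transitively both on the lifts of $S$ and on the lifts of $\xi$. So some lift $\tilde S$ has intersection number $\pm1$ with $\hat f(\tilde\xi)$, and intersection number $0$ with the image of every other lift of $\xi$. The closed oriented surface $\hat f^{-1}(\tilde S)$ has the same intersection numbers with the lifts themselves. Puncturing it at the intersection points gives the required null-homology.
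\end{proof}

\subsection{Anosov flows and perfect fits}\label{sec:flows}
Let $\Psi$ be a transitive Anosov flow on a closed 3-manifold $Y$. Its \emph{orbit space} $\OO$ is the space of orbits of the lifted flow on the universal cover. It is a plane with a stable and an unstable foliation, which we call \emph{horizontal} and \emph{vertical}, respectively. If $\gamma$ is a closed orbit, its lifts are the \emph{$\gamma$-points} of $\OO$. A horizontal and a vertical leaf meet at most once, and a leaf contains at most one lift of a closed orbit.

Since $Y$ is oriented, a deck transformation either preserves the orientations of both foliations or reverses both. This defines $\omega_\Psi\colon\pi_1(Y)\to\{\pm1\}$. A closed orbit $\gamma$ is \emph{untwisted} if $\omega_\Psi(\gamma)=1$.

A \emph{rectangle} is an embedded copy of $[0,1]^2$ on which the two foliations are the standard ones. It is determined by its two sides at any corner. A \emph{perfect fit rectangle} is a properly embedded copy of $[0,1]^2-\{(1,1)\}$ with the standard foliations. The flow has \emph{no perfect fits relative to} a collection $\Lambda$ of closed orbits if every perfect fit rectangle contains a lift of an orbit in $\Lambda$.

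\begin{theorem}[{Agol--Gu\'eritaud; see \cite[Section 4]{LMT_flow} and \cite[Section 3]{Tsang}}]\label{thm:AG}
If $\Psi$ has no perfect fits relative to a finite nonempty collection $\Lambda$ of closed orbits, then $Y-\Lambda$ has a veering triangulation $\V$.\qed
\end{theorem}

For this triangulation
\begin{equation}\label{eqn:omega}
\omega_\V=\omega_\Psi|_{\pi_1(Y-\Lambda)}.
\end{equation}
Indeed, edges and faces of the lifted triangulation correspond to rectangles, and the large edge of a face joins the two stable sides of its rectangle. Orienting each edge by a fixed coorientation of the stable foliation therefore coorients the lift of $\B$. A deck transformation preserves one of these coorientations exactly when it preserves the other.

We will use the following standard consequence of shadowing \cite{FisherHasselblatt}. An orbit \emph{goes from} a closed orbit $\gamma$ \emph{to} a closed orbit $\delta$ if it is not closed, and is backward asymptotic to $\gamma$ and forward asymptotic to $\delta$. Suppose that $\eta$ goes from $\gamma$ to an untwisted orbit $\delta$, and that $\eta'$ goes from $\delta$ to $\gamma'$. Then for every large $n$ there is an orbit going from $\gamma$ to $\gamma'$ which follows $\eta$, winds $n$ times around $\delta$, and follows $\eta'$. The error tends to zero as $n\to\infty$. We call such an orbit a \emph{concatenation} of $\eta$ and $\eta'$.

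\subsection{Goodman--Fried surgeries}\label{sec:surgeries}
Let $\alpha$ be an untwisted closed orbit. Let $\mu$ be its meridian, and let $\lambda$ be the longitude given by its stable leaf. For $n\in\zz$, the filling $Y'$ of $Y-\alpha$ along $\mu+n\lambda$ carries a transitive Anosov flow $\Psi'$, in which the core of the filling is a closed orbit \cite{Fried,Goodman,Shannon}. We denote the core again by $\alpha$. Away from $\alpha$ the two flows have the same orbits and foliations, so $\omega_\Psi=\omega_{\Psi'}$ on $\pi_1(Y-\alpha)$. We call $n$ the \emph{coefficient} of the surgery. If $\alpha$ lies on a torus which induces the framing $\lambda$, then topologically the surgery reglues this torus by the $n$-th power of a Dehn twist along $\alpha$.

Let $\PP$ be the universal cover of the complement of the $\alpha$-points in $\OO$, completed to an infinitely branched cover of $\OO$. We also call its branch points $\alpha$-points. The space $\PP$, with its action of $\pi_1(Y-\alpha)$, depends only on the flow on $Y-\alpha$. Hence it is also a branched cover of the orbit space $\OO'$ of $\Psi'$. Rectangles in $\PP$ project to rectangles in $\OO$ and in $\OO'$. Conversely, a rectangle with no $\alpha$-point in its interior lifts to $\PP$. In the same way, perfect fit rectangles which contain no $\alpha$-point can be transferred between $\OO$ and $\OO'$.

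\begin{fact}[{\cite[proof of Proposition 2.7]{Tsang}}]\label{fact:dense}
Fix a metric on $Y$. There is $\varepsilon>0$ such that $\Psi$ has no perfect fits relative to any $\varepsilon$-dense closed orbit $\alpha$. Consequently, no flow obtained by surgery on such an orbit has perfect fits relative to $\alpha$.\qed
\end{fact}

\subsection{Surgery diagrams}
Let $F$ be a surface, possibly nonorientable, with unit tangent bundle $T^1F$. The tangent bundle of $T^1F$ splits as $\rr\oplus L\oplus L$, where $L$ is the pullback of the orientation bundle of $F$. The summands are the direction of the geodesic flow, the fiber direction, and their orthogonal complement. In particular, $T^1F$ is oriented.

An oriented immersed closed curve $c$ in $F$ has a \emph{canonical lift} $\hat c\subset T^1F$, formed by its tangent directions. We frame $\hat c$ by the fiber direction. If $c$ is two-sided, this determines a longitude $\lambda$.

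\begin{definition}
A \emph{surgery diagram} on $F$ is a finite collection of oriented immersed closed curves with only transverse double points, together with an integer coefficient for each curve. One-sided curves must have coefficient zero. The \emph{surgered manifold} is obtained from $T^1F$ by surgery with slope $\mu+n\lambda$ on the canonical lift of each curve with coefficient $n\neq0$.
\end{definition}

The class $w_1(L)$ extends from the link complement over the surgered manifold. Suppose now that $F$ is closed and hyperbolic, and that the curves are geodesics. The geodesic flow is a transitive Anosov flow with orientation homomorphism $w_1(L)$. Its stable foliation is transverse to the fibers, so our two definitions of $\lambda$ agree. Therefore the surgered manifold carries a transitive Anosov flow.

\section{Veering triangulations with a prescribed taut polynomial}

Fix an admissible pair $(N,\omega)$ and set
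\[G=\pi_1(N),\qquad N^+=N\,\#\,(S^1\times S^2),\qquad G^+=\pi_1(N^+)=G*\langle z\rangle.\]
Extend $\omega$ to $\omega^+\colon G^+\to\{\pm1\}$ by $\omega^+(z)=1$.

\subsection{The strategy}
We first construct an Anosov flow $\Psi$ on a manifold $Y$, with a link $C$ of closed orbits and a perfect epimorphism $\pi_1(Y-C)\to G^+$. This flow may have perfect fits relative to $C$. A dense orbit would destroy them, but drilling it out would add a cusp.

We therefore choose a dense orbit $\alpha$ which represents the spare generator $z$, up to elements of $G$. We perform a surgery on $\alpha$, after which its meridian represents that generator. Then we replace a component $K_0$ of $C$ by an orbit $K$ which is a band sum of $K_0$ and $\alpha$. Algebraically, this identifies the spare generator with a meridian of $K_0$, so $G^+$ collapses back to $G$. Dynamically, $K$ destroys all perfect fits of the surgered flow, provided that the surgery has the correct sign.

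\subsection{A surgery diagram for a filling of $N^+$}
Choose a lift of $\omega^+$ to $\zz/4$. The kernel of any homomorphism $\zz^2\to\zz/4$ contains a primitive vector, so the lift extends over some closed Dehn filling $Y_0$ of $N^+$. Let $C\subset Y_0$ be the union of the cores, and let $\omega_0$ be the extension of $\omega^+$.

\begin{proposition}\label{prop:diagram}
There is a surgery diagram on $F=S^2$ or $F=\RP^2$ whose surgered manifold is $Y_0$, such that $w_1(L)$ extends to $\omega_0$ and $C$ consists of canonical lifts of curves with coefficient zero. The curves can be chosen to cut $F$ into polygons, each with at least one corner.
\end{proposition}
\begin{proof}
Take $F=S^2$ if $\omega_0$ is trivial, and $F=\RP^2$ otherwise.

\emph{Step 1: a bordism.} For an oriented manifold with a real line bundle $L$, a \emph{twisted spin structure} is a spin structure on the sum of the tangent bundle and $2L$. Since $\omega_0^2=0$, the manifold $Y_0$ has one with $w_1(L)=\omega_0$. For $T^1F$ the sum is $\rr\oplus4L$, and we give it a spin structure pulled back from $\RP^\infty$.

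The bordism group of twisted spin 3-manifolds is known to vanish; we recall the computation. This group is $\widetilde\Omega_5^{\mathrm{Spin}}(\RP^\infty/\RP^1)$, because $\RP^\infty/\RP^1$ is the Thom space of $2L$. In the Atiyah--Hirzebruch spectral sequence, the nonzero terms of total degree five are $E^2_{5,0}$, $E^2_{4,1}$, and $E^2_{3,2}$, each equal to $\zz/2$. The differentials $d_2$ leaving the two bottom rows are dual to $\mathrm{Sq}^2$, after reduction mod 2 in the bottom row \cite{Teichner}. Let $x$ generate $H^1(\RP^\infty;\zz/2)$. As $\mathrm{Sq}^2x^2=x^4$ and $\mathrm{Sq}^2x^3=x^5$, the differentials
\[E^2_{5,0}\to E^2_{3,1},\qquad E^2_{4,1}\to E^2_{2,2},\qquad E^2_{5,1}\to E^2_{3,2}\]
are isomorphisms. So none of the three terms survives.

Hence there is a connected twisted spin bordism from $T^1F$ to $Y_0$. If $\omega_0$ is trivial, we instead use $\Omega_3^{\mathrm{Spin}}=0$ and take $L$ trivial on the bordism. Choose a handle decomposition without 0- and 4-handles. The level above the 1-handles is a connected sum of $T^1F$ with copies of $S^1\times S^2$. We may assume that $L$ is trivial on these copies, by sliding feet of 1-handles around a loop in $T^1F$ on which $L$ is nontrivial. Each spin structure on $S^1\times S^2$ extends over some filling by $D^2\times S^2$. So we can replace the 1-handles by 2-handles without changing this level or its structure. We treat the 3-handles in the same way, starting from the other end.

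Thus $Y_0$ is an integral surgery on a link $J\subset T^1F$, and both $L$ and the twisted spin structure extend over the trace. In particular, $L$ is trivial along $J$. After an isotopy, $C$ lies in $T^1F-J$.

\emph{Step 2: canonical lifts.} We isotope $J\cup C$ to a canonical lift; for knots in $T^1\rr^2$ this is a theorem of Chmutov, Goryunov, and Murakami \cite{CGM}. Orient the link, and make its projection to $F$ an immersion with transverse double points. The link is then a section of $T^1F$ along its projection. The space of ordered pairs of distinct points on a circle is connected. So a fiberwise isotopy makes this section agree with the tangent section near all double points.

Along the remaining embedded arcs and circles, the two sections differ up to homotopy by some number of full turns around the fiber. Put each turn over its own small disk. Replace it by the lift of a small curl along which the tangent direction rotates monotonically. Both arcs are graphs over the fiber coordinate, so they are isotopic relative to their endpoints. The link is now a canonical lift.

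\emph{Step 3: the slopes.} Let $\hat c$ be a component of $J$, so that $c$ is two-sided. Trivialize $L$ along $\hat c$. Along $\hat c$, the spin structure is then given by the frame coming from $\rr\oplus L\oplus L$. This frame is homotopic to the one formed by the tangent vector of $\hat c$ and the framing $\lambda$. A spin structure of this form extends over a 2-handle exactly when the attaching framing differs from $\lambda$ by an odd number. So the surgery slope is $\lambda+(2j+1)\mu$ for some $j\in\zz$.

We realize this slope using curves close to $c$. Such curves are graphs $y=y(x)$, with $x\in\rr/2\pi\zz$, in an immersed annulus around $c$. The functions $(x,y,y')$ are coordinates near $\hat c$, and the fiber direction is $\partial/\partial y'$. The torus $y^2+(y')^2=r^2$ contains the lifts of $y=r$ and of $y=r\sin x$.

The first lift has slope $\lambda$, and its framing is the one induced by the torus. Surgeries on it reglue the torus by arbitrary powers of the Dehn twist $\tw_\lambda$. The second lift has slope $\tau=\lambda\pm\mu$. Let $\mu'$ be its meridian, $\lambda'$ its longitude, and $\tau'$ the longitude induced by the torus. Then $\lambda'=\tau'+e\mu'$ with $e=\pm1$. Since
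\[\mu'-2e\lambda'=-(\mu'+2e\tau'),\]
the surgery with coefficient $-2e$ reglues the torus by one of $\tw_\tau^{2}$, $\tw_\tau^{-2}$.

Both $\tw_\lambda\tw_\tau^2$ and $\tw_\lambda^{-1}\tw_\tau^{-2}$ have trace zero, and hence order four, in $\mathrm{SL}(2,\zz)$. So the semigroup generated by the available regluings is the group $\langle\tw_\lambda,\tw_\tau^2\rangle$. This group contains $\tw_\mu^2$, which is conjugate to $\tw_\tau^2$ by $\tw_\lambda^{\pm1}$. Using several small radii $r$, we can realize any of its elements. The images of $\mu$ under the elements $\tw_\mu^{2j}\tw_\lambda$ include all slopes $\lambda+(2j+1)\mu$, as required.

Do this for each component of $J$, and perturb the curves into general position. Finally, add curves with coefficient zero until all complementary regions are polygons.
\end{proof}

\subsection{The plug}
To make the curves of the diagram geodesic, we will add genus to each complementary region. The next lemma allows us to hide the added topology in a perfect group. Let $Q$ be an oriented surface of genus two with one boundary component. Give it any hyperbolic metric with geodesic boundary.

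\begin{lemma}\label{lem:plug}
There is a surgery diagram, consisting of closed geodesics in the interior of $Q$, whose surgered manifold $Z$ has the following properties.
\begin{enumerate}
\item There is a perfect epimorphism $\chi\colon\pi_1(Z)\to\zz$ with $\chi(\widehat{\partial Q})=1$.
\item In the interior there are closed orbits $\gamma$, $\delta_+$, $\delta_-$ of the geodesic flow which are not surgered, and on which $\chi$ takes the values $0$, $1$, $-1$, respectively.
\end{enumerate}
\end{lemma}
\begin{proof}
Cut $Q$ along simple closed geodesics $a_1,a_2,d$ into three pieces: a pair of pants $\Pi_1$ bounded by $\partial Q,a_1,a_2$, a pair of pants $\Pi_2$ bounded by $a_1,a_2,d$, and a one-holed torus $Q'$ bounded by $d$. Orient $\partial Q,a_1,a_2$ as the boundary of $\Pi_1$. Let $h_i$ be the fiber of $T^1\Pi_i\cong\Pi_i\times S^1$. By the Poincar\'e--Hopf formula,
\begin{equation}\label{eqn:pants}
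\widehat{\partial Q}+\hat a_1+\hat a_2=-h_1\quad\text{in }H_1(T^1\Pi_1;\zz).
\end{equation}
Choose coefficients on $a_1$ and $a_2$ so that $h_2$ is glued to $h_1+\hat a_1$ on the torus over $a_1$, and to $h_1-\hat a_2$ on the torus over $a_2$.

In $Q'$ take two simple closed geodesics $c_1,c_2$ which meet once, and give them coefficient one. The torus over a parallel copy of $c_2$ meets $\hat c_1\cup\hat c_2$ in a single point, which lies on $\hat c_1$. So the meridian of $\hat c_1$ is null-homologous in the link complement, and likewise for $\hat c_2$. The surgeries therefore kill the classes of $\hat c_1$ and $\hat c_2$ in $H_1(T^1Q';\zz)=\zz^3$. The resulting manifold $Z'$ has first homology $\zz$. It is generated by the fiber, or equivalently by $\hat d$. The homological longitude of $Z'$ thus meets $\hat d$ once, as does $h_2$. Choose the coefficient on $d$ so that these two slopes are glued together.

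Let $Z_1$ be the manifold obtained so far. Let $Z_0$ be obtained from $Z_1$ by replacing $Z'$ with a solid torus with meridian $h_2$. Since the solid torus is a $K(\zz,1)$, the identity outside $Z'$ extends to a map $Z_1\to Z_0$ which restricts to a homology equivalence from $Z'$ to the solid torus.

Take a simple arc in $\Pi_2$ with both ends on $d$ which separates $a_1$ from $a_2$. The annulus over this arc, capped off by two meridian disks, is a sphere $S\subset Z_0$. It splits the filled $T^1\Pi_2$ into two punctured solid tori with meridian $h_2$. Hence $Z_0=V\#(S^1\times S^2)$, where $V$ is the filling of $T^1\Pi_1$ along $h_1+\hat a_1$ and $h_1-\hat a_2$. Both slopes meet the fiber once, so $V$ is a solid torus whose first homology is generated by $t=-h_1$. By \eqref{eqn:pants},
\[\widehat{\partial Q}=\hat a_1=t,\qquad\hat a_2=-t\qquad\text{in }H_1(V;\zz).\]
The analogue of \eqref{eqn:pants} for $\Pi_2$ then shows that $\hat d=0$ in $H_1(Z_0;\zz)$.

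Let $b$ be a simple closed geodesic in $\Pi_1\cup\Pi_2$ which crosses each $a_i$ once. We may choose the arc above to meet $b$ once, so that $\hat b$ crosses $S$ once. Then $\pi_1(Z_0)$ is freely generated by $t$ and $\hat b$. Define $\chi$ on $\pi_1(Z_0)$ by $\chi(t)=1$ and $\chi(\hat b)=0$, and pull it back to $Z_1$.

The first homology of the infinite cyclic cover of $Z_0$ is freely generated by the lifts of $\hat b$. Since $\chi(\hat d)=0$, both $Z'$ and the solid torus replacing it lift homeomorphically. By the Mayer--Vietoris sequence, the infinite cyclic cover of $Z_1$ has the same homology as that of $Z_0$. By Lemma \ref{lem:sphere}, drilling out the lifts of $\hat b$ does not change its first homology, and their meridians are null-homologous. Now give $b$ coefficient one, and let $Z$ be the result. The homomorphism $\chi$ extends over $Z$, and in the cover the fillings kill all the generators. This proves (1).

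For (2), take the canonical lifts of $d$, $a_2$, $a_1$ with reversed orientations. They are parallel to $-\hat d$, $-\hat a_2$, $-\hat a_1$ on the tori over these geodesics.
\end{proof}

\subsection{The initial flow}
Take the diagram from Proposition \ref{prop:diagram}. In each complementary polygon, replace a small disk by a copy of $Q$. Call the resulting closed surface $\Sigma$. By \emph{regions} we now mean the components of the complement of the diagram in $\Sigma$.

The surface $\Sigma$ has a hyperbolic metric in which the curves of the diagram and all copies of $\partial Q$ are geodesics. To see this, fix a hyperbolic quadrilateral with three right angles and one angle $\pi/4$. By successive reflections, $2n$ copies of it form an annulus bounded by a closed geodesic and by a right-angled $n$-gon. All sides of the $n$-gon have the same length, which does not depend on $n$. Attach a copy of $Q$ to the closed geodesic. These pieces glue together to give the metric on $\Sigma$.

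Perform the following surgeries on the geodesic flow of $\Sigma$: those prescribed by the diagram, those of Lemma \ref{lem:plug} in each copy of $Q$, and one on each copy of $\widehat{\partial Q}$. The last coefficient is chosen as follows. By Lemma \ref{lem:plug}(1), the homological longitude of $Z$ meets $\widehat{\partial Q}$ once. So does the meridian of the solid torus over the disk that $Q$ replaced. We choose the twist along $\widehat{\partial Q}$ which identifies these two slopes.

We obtain a transitive Anosov flow $\Psi$ on a manifold $Y$, and $C$ is a union of its closed orbits. Topologically, $Y-C$ arises from $N^+$ by replacing some solid tori with copies of $Z$. Mapping these copies back to the solid tori gives a map $f\colon Y-C\to N^+$ which is the identity elsewhere. Set $\rho^+=f_*$.

\begin{lemma}\label{lem:initial}
The map $\rho^+\colon\pi_1(Y-C)\to G^+$ is a perfect epimorphism, and $\omega_\Psi=\omega^+\circ\rho^+$.
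\end{lemma}
\begin{proof}
By van Kampen's theorem, $\rho^+$ is onto, and its kernel is generated by conjugates of the images of the perfect groups $\ker\chi$. So the kernel is perfect. Both $\omega_\Psi$ and $\omega^+\circ\rho^+$ equal $w_1(L)$ outside the copies of $Z$, and both are trivial on each copy.
\end{proof}

Let $\Lambda$ be the union of the canonical lifts of all curves used above, including those with coefficient zero. Set $X=T^1\Sigma-\Lambda$. This is a dense open subset of $Y-C$, on which $\Psi$ has the same orbits as the geodesic flow. Let $\widehat X\to X$ be the connected $G^+$-cover determined by $\rho^+$. For a region $R$, let $\gamma_R$ be the orbit $\gamma$ of Lemma \ref{lem:plug} in the copy of $Q$ contained in $R$. Its lifts to $\widehat X$ are closed.

The next lemma is a transitivity property of the lifted flow; compare \cite{BarthelmeLu} for covers of closed manifolds.

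\begin{lemma}\label{lem:connecting}
Let $\tilde\gamma$ and $\tilde\gamma'$ be any lifts to $\widehat X$ of any of the orbits $\gamma_R$. Then some orbit in $\widehat X$ goes from $\tilde\gamma$ to $\tilde\gamma'$.
\end{lemma}
\begin{proof}
Write $\tilde\gamma\to\tilde\gamma'$ if there is such an orbit. This relation is invariant under the deck group. It is transitive, by concatenation. Note that every orbit of the geodesic flow which is not closed lies in $X$.

Let $X_R$ be the part of $X$ over $R$. Call the components of its preimage in $\widehat X$ \emph{chambers}. On $\pi_1(X_R)$ the homomorphism $\rho^+$ factors through $\chi$. So the stabilizer of a chamber is generated by an element $t$ corresponding to $1\in\zz$, and the lifts of $\gamma_R$ in this chamber have the form $t^j\tilde\gamma$. Since $Q$ is convex, it contains geodesics going from $\gamma_R$ to $\delta_\pm$, and from $\delta_\pm$ to $\gamma_R$. Concatenating them shows that $\tilde\gamma\to t^j\tilde\gamma$ whenever $|j|$ is large. Every integer is a sum of two such values of $j$. So the lemma holds within each chamber.

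The part of $X$ over an open edge of the diagram is an annulus with one spanning arc removed. It is therefore a disk, and we call it a \emph{wall}. Let $R$ and $R'$ be the regions on the two sides of the edge. Choose lifts of $R$ and $R'$ to $\mathbb H^2$ which are adjacent along a lift of the edge. They are separated by exactly one line of the lifted diagram. Choose an axis of $\gamma_R$ in the first, and an axis of $\gamma_{R'}$ in the second. The geodesic from the repelling end of one axis to the attracting end of the other crosses only that line.

We obtain orbits going from $\gamma_R$ to $\gamma_{R'}$, and from $\gamma_{R'}$ to $\gamma_R$, which cross the given wall once and meet no other wall. As the wall is a disk, each of its lifts is crossed by lifts of both orbits. So the lemma holds for adjacent chambers. Finally, $\widehat X$ is connected and the fibers over the double points have codimension two. Hence any two chambers are joined by a chain of adjacent chambers.
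\end{proof}

\subsection{A horseshoe and two closed orbits}
Fix a component $K_0$ of $C$, and a tubular neighborhood $N_0$ of $K_0$ disjoint from the rest of $\Lambda$. Near $K_0$ the flow is the geodesic flow. So there is a small transverse disk $D\subset N_0$ with coordinates $(x,y)$, centered on $K_0$, in which stable leaves are horizontal, unstable leaves are vertical, and the return map along $K_0$ is
\[\varphi_0(x,y)=(\theta x,\theta^{-1}y),\qquad0<|\theta|<1.\]
The number $\theta$ is negative when $\omega_\Psi(K_0)=-1$.

Choose the basepoint in $D-K_0$, in such a way that $\rho^+$ maps $\pi_1(N_0-K_0)$ into $G$. A path in $Y-C$ with both endpoints in $N_0-K_0$ can be closed up inside $N_0-K_0$. It thus determines a double coset in $G\backslash G^+/G$, which we call its \emph{class}. Let $\varepsilon$ be given by Fact \ref{fact:dense} for $\Psi$.

\begin{lemma}\label{lem:horseshoe}
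There is a rectangle $B\subset D$ with disjoint horizontal strips $A_0,\dots,A_4$ of full width, and disjoint vertical strips $A'_0,\dots,A'_4$ of full height, such that the first return map to $B$ restricts to product homeomorphisms $\varphi_i\colon A_i\to A_i'$. The strips $A_i$ miss the horizontal sides of $B$, and the strips $A_i'$ miss the vertical sides. Moreover:
\begin{enumerate}
\item the flow tube from $A_0$ to $A_0'$ contains $K_0$ and lies in $N_0$, and the other four tubes miss $\Lambda$;
\item $\varphi_1,\dots,\varphi_4$ are increasing in both coordinates;
\item orbit segments from $A_1$ to $A_1'$ are $\varepsilon$-dense in $Y$ and have class $GzG$, while those from $A_i$ to $A_i'$ have class $G$ for $i\geq2$;
\item $A_3'$ lies between $A_2'$ and $A_4'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a region $R$. By transitivity and shadowing, the geodesic flow has an orbit $\eta_-$ going from $K_0$ to $\gamma_R$ which visits any finitely many given nonempty open sets. Choose it to contain a compact segment which is $\varepsilon/4$-dense in $Y$. Choose also an orbit $\eta_+$ going from $\gamma_R$ to $K_0$. Pick points $(0,y_*)$ and $(x_*,0)$ of $D$ far out on the backward tail of $\eta_-$ and the forward tail of $\eta_+$, respectively.

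By Lemma \ref{lem:connecting}, any lift of $\eta_-$ can be joined to any lift of $\eta_+$ through a third orbit. Concatenate the three orbits. For each $g\in G^+$ this gives infinitely many orbits, each containing an $\varepsilon/2$-dense segment from a point $(0,y)$ near $(0,y_*)$ to a point $(x,0)$ near $(x_*,0)$. The segment represents $g$ when it is closed up through a fixed path in $D-K_0$.

Choose four such segments, on distinct orbits, representing $z,1,1,1$. Denote their endpoints by $(0,y_i)$ and $(x_i,0)$, and their holonomies by $\psi_i$, for $i=1,\dots,4$. By Lemma \ref{lem:initial}, each $\psi_i$ is increasing in both coordinates. As the endpoints are close to $(0,y_*)$ and $(x_*,0)$, we can choose $\bar x,\bar y$ with $|\theta|\bar x<|x_i|<\bar x$ and $|\theta|\bar y<|y_i|<\bar y$ for all $i$. For a large even $n$, set
\[B=\{|x|\leq\theta^n\bar x,\ |y|\leq\theta^n\bar y\},\qquad\varphi_i=\varphi_0^n\psi_i\varphi_0^n\quad(1\leq i\leq4).\]
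For $0\leq i\leq4$, let $A_i=B\cap\varphi_i^{-1}(B)$ and $A_i'=\varphi_i(A_i)$.

Rescale $B$ by $\theta^{-n}$ and let $n\to\infty$. For $i\geq1$, the strip $A_i$ shrinks to the segment $y=y_i$, and $A_i'$ shrinks to the segment $x=x_i$. So the strips are disjoint for large $n$. An orbit segment from $A_i$ to $A_i'$ returns to $D$ with $|y|>\theta^n\bar y$ during its first $n$ turns around $K_0$. It then stays close to a fixed compact segment which misses $\Lambda$. During its last $n$ turns it has $|x|>\theta^n\bar x$, until it ends. So $\varphi_i$ is the first return map to $B$, and (1)--(3) hold. Renumbering the last three strips gives (4).
\end{proof}

A sequence $\dots s_{-1}.s_0s_1\dots$ of symbols from $\{0,\dots,4\}$ determines the unique point of $B$ whose $j$-th return lies in $A_{s_j}$ for all $j\in\zz$. Let $s\in\{2,4\}$ be a symbol, to be chosen in Lemma \ref{lem:position}. Set $w=1s333$, and consider the closed orbits with itineraries
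\[\alpha=(00w)^\infty,\qquad K=(000w)^\infty.\]
The orbit $\alpha$ is untwisted and $\varepsilon$-dense.

\subsection{Perfect fits}
Let $\PP$ be the branched cover associated to $\alpha$ in Section \ref{sec:surgeries}. Let $q$ denote the point $\dots w0.0w\dots$ of $\alpha\cap B$, and also a fixed lift of it to $\PP$. Label the half-leaves at $q$ in $\PP$ consecutively as $\ell_j$, for $j\in\zz$, with $\ell_0$ horizontal. Order each $\ell_j$ by distance from $q$. Let $\QQ_j$ be the quadrant between $\ell_j$ and $\ell_{j+1}$.

The stabilizer of $q$ is free abelian on two elements. One is the meridian $\mu$ of $\alpha$, oriented so that $\mu\ell_j=\ell_{j+4}$. The other is the longitude $\lambda$, which preserves each $\ell_j$. We orient it to act as the inverse of the return map along $\alpha$. Thus $\lambda$ moves points of $\ell_j$ away from $q$ when $j$ is even, and towards $q$ when $j$ is odd.

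Call the translates of $\QQ_0$ under $\pi_1(Y-\alpha)$ the \emph{marked quadrants}. In the orbit space of $\Psi$, or of any surgery on $\alpha$, exactly one of the four quadrants at each $\alpha$-point is marked.

\begin{lemma}\label{lem:position}
The symbol $s$ and the labelling can be chosen so that there are points $u_j\in\ell_j$, with $u_{j+4}=\mu u_j$, which satisfy the following.
\begin{enumerate}
\item For each $j$, the points $q,u_j,u_{j+1}$ are corners of a rectangle $U_j$ whose only $\alpha$-point is $q$.
\item There is a $K$-point $k$ such that $k$ and $\lambda k$ lie in the interior of $U_0$.
\item There is a rectangle $E$ with corners $q$, $e_2\in\ell_2$, $e_3\in\ell_3$, and an $\alpha$-point $r$, such that $E$ lies in a marked quadrant at $r$, and
\[e_2\leq u_2,\qquad\lambda e_3\leq u_3.\]
\end{enumerate}
\end{lemma}
\begin{proof}
We identify $B$ with a rectangle in $\OO$. The maps $\varphi_i$ are then restrictions of deck transformations. Let $U=A_0\cap A_0'$. The cyclic word of $\alpha$ contains $00$ once, so $q$ is the only $\alpha$-point of $U$. The leaves through $q$ cut $U$ into four rectangles. Let the $U_j$ be their lifts at $q$. This gives (1).

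The orbit $K$ meets the interior of $U$ at $k=\dots w0.00w\dots$ and at $k'=\dots w00.0w\dots$. The return map along $\alpha$ at $q$ follows the word $0w0$, so it takes $k'$ to $k$. It is increasing in both coordinates. Hence $k$ and $k'=\lambda k$ lie in the same open quadrant at $q$. Label the half-leaves so that $\QQ_0$ lies over this quadrant. This gives (2).

The direction of this quadrant in $B$ does not depend on $s$. Indeed, its horizontal direction is found by comparing the pasts $\dots00$ of $k'$ and $\dots30$ of $q$. Its vertical direction is found by comparing the futures $00\dots$ of $k$ and $01\dots$ of $q$.

The rectangle $A_3\cap A_3'$ contains exactly two points of $\alpha$, namely
\[r'=\dots s3.330\dots\qquad\text{and}\qquad r''=\varphi_3(r')=\dots s33.30\dots.\]
Let $E_0$ be the rectangle with these points as opposite corners. Since $\varphi_3$ is increasing, the marked quadrants at $r'$ and $r''$ point in the same direction, and this direction does not depend on $s$. The vertical order of $r',r''$ is that of $A_3,A_0$. Their horizontal order is that of $A_s',A_3'$. By Lemma \ref{lem:horseshoe}(4), changing $s$ reverses the horizontal order. We can therefore choose $s$ so that $E_0$ lies in the marked quadrant at one of $r',r''$. At the other one, which we call $q'$, it lies in the quadrant opposite to the marked one.

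Write the return map along $\alpha$ as $\Phi\circ\Phi'$, where $\Phi'$ takes $q$ to $q'$ and $\Phi$ takes $q'$ to $q$. The map $\Phi$ ends with $\varphi_0$, so it takes the entire horizontal segment of $B$ through $q'$ into $U$. The map $\Phi'$ begins with $\varphi_0$, so its inverse takes the entire vertical segment of $B$ through $q'$ into $U$. Regard $\Phi$ and $\Phi'$ as deck transformations, and let $E$ be the lift of $\Phi(E_0)$ to $\QQ_2$. Then $\lambda E$ is the lift of $(\Phi')^{-1}(E_0)$ to $\QQ_2$. This gives (3).
\end{proof}

Let $\Psi'$ be the flow on the manifold $Y'$ obtained by surgery on $\alpha$ with new meridian $\mu\lambda^{-1}$. That the sign of a surgery governs which rectangles exist afterwards is a theme of the work of Bonatti and Iakovoglou \cite{BonattiIakovoglou}.

\begin{proposition}\label{prop:no:perfect:fits}
The flow $\Psi'$ has no perfect fits relative to $K$.
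\end{proposition}
\begin{proof}
Let $P\subset\OO'$ be a rectangle with no $K$-points, and consider an $\alpha$-point in its interior. The leaves through this point cut $P$ into four quarters. Call a quarter \emph{occupied} if it contains another $\alpha$-point. We claim that
\begin{itemize}
\item[(a)] the marked quarter is not occupied;
\item[(b)] the two quarters adjacent to the marked one are not both occupied.
\end{itemize}
We may assume that the point is the image of $q$. The four leaf segments joining it to $\partial P$ lift to segments from $q$ to points $p_j\in\ell_j$. Because of the surgery,
\begin{equation}\label{eqn:arms}
p_{j+4}=\mu\lambda^{-1}p_j.
\end{equation}

Let $k_0\in\ell_0$ and $k_1\in\ell_1$ be the other two corners of the rectangle spanned by $q$ and $k$. After translating $P$ by a power of $\lambda$, we have $k_0<p_0\leq\lambda k_0$. Since $P$ does not contain the image of $k$, we get $p_1\leq k_1$. By Lemma \ref{lem:position}(2),
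\[p_0<u_0\qquad\text{and}\qquad p_1<u_1.\]
So the marked quarter lies in the image of $U_0$. This proves (a).

Suppose that the quarters corresponding to $\QQ_1$ and $\QQ_{-1}$ are both occupied. Then they do not lie in the images of $U_1$ and $U_{-1}$. Hence $p_2>u_2$ and $p_{-1}>u_{-1}$. By \eqref{eqn:arms} and Lemma \ref{lem:position}(3),
\[p_2>e_2\qquad\text{and}\qquad p_3=\mu\lambda^{-1}p_{-1}>\lambda^{-1}u_3\geq e_3.\]
Thus the image of $E$ lies in the interior of $P$. At the image of $r$, the marked quarter of $P$ then contains the image of $q$. This contradicts (a), and proves (b).

By (a) and (b), two opposite quarters are never both occupied. Now suppose that $[0,1]^2-\{(1,1)\}$ is a perfect fit rectangle in $\OO'$ with no $K$-points. By Fact \ref{fact:dense}, each smaller perfect fit rectangle $[c,1]^2-\{(1,1)\}$ contains an $\alpha$-point. Each side contains at most one $\alpha$-point, so there are interior $\alpha$-points converging to $(1,1)$. Choose three of them which increase in both coordinates. For $c$ close to $1$ they lie in the interior of $P=[0,c]^2$. At the middle one, two opposite quarters are occupied. This is a contradiction.
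\end{proof}

\subsection{The fundamental group and the orientation homomorphism}
Let $C'=C-K_0$ and set
\[M=Y'-(C'\cup K).\]
By Proposition \ref{prop:no:perfect:fits} and Theorem \ref{thm:AG}, the manifold $M$ has a veering triangulation $\V$. To compute $\pi_1(M)$ we need the isotopy class of $K$. The relation between $K_0$, $\alpha$, and $K$ is a version of Fried's pair of pants construction \cite{Fried}.

\begin{lemma}\label{lem:band}
In $Y'-C'$, the knot $K$ is isotopic to a band sum of $K_0$ and $\alpha$. The core of the band is an arc $\beta$ whose interior lies in $N_0-(K_0\cup\alpha)$.
\end{lemma}
\begin{proof}
We first work in $Y$. Collapse the union of $B$ and the five flow tubes along horizontal segments. The result is a template in the sense of Birman and Williams \cite{BirmanWilliams}, with one branch line and five strips. The fibers of the collapse are intervals. So a link which projects injectively is determined up to isotopy by its projection, and the curves, annulus, and isotopies below lift from the template. We name points of the branch line by their forward itineraries. For a word $\sigma$, let $[\sigma]$ be the interval of points whose itineraries begin with $\sigma$.

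For each of the seven nonempty suffixes $\sigma$ of $00w$, the interval $[\sigma00]$ contains exactly one point of $\alpha$ and one point of $K$. These seven intervals are disjoint from each other and from $[000]$. The interval $[000]$ contains the point of $K_0$ and the remaining point $v_0=(000w)^\infty$ of $K$.

The interval $[00]$ contains three points of $\alpha\cup K$. They are $v_0$, the next point $v_1=00wv_0$ of $K$, and the point $v_\infty=(00w)^\infty$ of $\alpha$. Prefixing by $00w$ is an increasing map whose iterates converge to $v_\infty$. So $v_1$ lies between $v_0$ and $v_\infty$, and no point of $\alpha\cup K$ separates $v_0$ from $v_1$.

The knot $K$ arrives at $v_0$ along strip $3$, and travels from $v_0$ to $v_1$ along strip $0$. Exchange the endpoints of these two arriving strands. They lie in different strips and end at adjacent points, so this inserts a single crossing near $B$, away from $\alpha$. We obtain a link $K_0^+\cup\alpha^+$ in the template. The component $K_0^+$ runs once through strip $0$ from $v_0$ to itself, and $\alpha^+$ follows the same word as $\alpha$. The knot $K$ is the oriented smoothing of the new crossing. It is therefore the band sum of $K_0^+$ and $\alpha^+$ along a short half-twisted band at that crossing.

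Corresponding points of $\alpha$ and $\alpha^+$ lie in the same interval $[\sigma00]$. So $\alpha$ and $\alpha^+$ cobound an embedded annulus in the template. Its lift misses $K_0$ and $K_0^+$, and meets the band only along $\alpha^+$. It is transverse to the stable direction, so it induces the framing $\lambda$ on $\alpha$. We can move $K_0^+$ to $K_0$ within strip $0$, keeping its point on the branch line in $[000]$. This isotopy takes place in $N_0$ and avoids the annulus.

In $Y'$, the slope $\lambda$ is a longitude of the new solid torus. So we can slide $\alpha^+$ across the annulus onto the core $\alpha$. Dragging the band along both isotopies gives the arc $\beta$.
\end{proof}

\begin{proposition}\label{prop:group}
There is a perfect epimorphism $\rho\colon\pi_1(M)\to G$ with $\omega_\V=\omega\circ\rho$.
\end{proposition}
\begin{proof}
Let $\mathring M$ be the exterior of the graph $C\cup\beta\cup\alpha$. It is a submanifold of both $Y$ and $Y'$. Up to isotopy, $\mathring M$ is obtained from $Y-C$ by drilling out a properly embedded arc $\xi$ which runs along $\beta$, once around $\alpha$, and back along $\beta$. Let $z'\in G^+$ be the image under $\rho^+$ of the corresponding loop.

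Apart from paths in $N_0-K_0$, this loop passes once through tube $1$, once through tube $s$, and three times through tube $3$. By Lemma \ref{lem:horseshoe}(3), we have $z'\in GzG$. Hence $G^+=G*\langle z'\rangle$. Moreover, $f\circ\xi$ is homotopic relative to its endpoints to a path which crosses the sphere $\{\mathrm{pt}\}\times S^2\subset N^+$ once. Apply Lemma \ref{lem:sphere} to the universal cover of $N^+$. Together with Lemma \ref{lem:initial}, it shows that the epimorphism
\[\mathring\rho\colon\pi_1(\mathring M)\longrightarrow\pi_1(Y-C)\xrightarrow{\ \rho^+\ }G^+\]
is perfect.

A regular neighborhood of $K_0\cup\beta\cup\alpha$ in $Y'$ is a handlebody of genus two. By Lemma \ref{lem:band}, after a handle slide $K$ is the core of one of its handles. A meridian disk of the other handle is the band sum, along $\beta$, of meridian disks of $K_0$ and $\alpha$. So $M$ is obtained from $\mathring M$ by attaching one 2-handle along the boundary of this disk.

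Base the two meridians along $\beta$. The meridian of $K_0$ is sent by $\mathring\rho$ to an element $m\in G$. The meridian $\mu\lambda^{-1}$ of $\alpha$ in $Y'$ is sent to $(z')^{\pm1}$, because $\mu$ is null-homotopic in $Y-C$. The attaching curve is thus sent to a conjugate of $m^{\pm1}(z')^{\pm1}$. By Lemma \ref{lem:perfect}(2), we obtain a perfect epimorphism
\[\rho\colon\pi_1(M)\longrightarrow(G*\langle z'\rangle)\big/\langle\!\langle m^{\pm1}(z')^{\pm1}\rangle\!\rangle=G.\]

Since $\alpha$ is untwisted, $\omega^+(z')=1$. Since the meridian of $K_0$ bounds a disk in $Y$, we also have $\omega(m)=1$. So $\omega^+$ is the pullback of $\omega$ under the quotient map $G^+\to G$ above. On $\pi_1(\mathring M)$, which surjects onto $\pi_1(M)$, we have $\omega_{\Psi'}=\omega_\Psi=\omega^+\circ\mathring\rho$. Now \eqref{eqn:omega} gives $\omega_\V=\omega\circ\rho$.
\end{proof}

\subsection{The taut polynomials and the number of tetrahedra}
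We have constructed one veering triangulation for each admissible pair. Varying the pair makes the triangulation large.

\begin{proof}[Proof of the Main Theorem]
Let $N_k$ be the connected sum of $N$ with $k\geq1$ copies of the Poincar\'e homology sphere. The projection $\pi_1(N_k)\to\pi_1(N)$ is perfect, because its kernel is generated by perfect subgroups. The manifold $N_k$, with the pullback of $\omega$, is an admissible pair. Apply Proposition \ref{prop:group} to it. We obtain a veering triangulation $\V_k$ of a manifold $M_k$, and perfect epimorphisms
\[\pi_1(M_k)\to\pi_1(N_k)\to\pi_1(N).\]
Their composition $\rho_k$ is perfect and satisfies $\omega_{\V_k}=\omega\circ\rho_k$. Theorem \ref{thm:twisted} and Lemma \ref{lem:perfect}(3) give $\Theta_{\V_k}=\Delta_N^{\omega\otimes\pi}$.

If $\V_k$ has $n$ tetrahedra, then its dual graph has $n$ vertices and $2n$ edges. So $\pi_1(M_k)$ is generated by $n+1$ elements. By Grushko's theorem, its quotient $\pi_1(N_k)$ needs at least $k$ generators. Hence $n\geq k-1$.
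\end{proof}

\subsection{Polynomials in one variable}
We call $p\in\zz[t^{\pm1}]$ \emph{balanced} if $p(t^{-1})=p(t)$. The next lemma adapts Levine's realization of knot polynomials \cite{Levine}.

\begin{lemma}\label{lem:multiply}
Let $(N,\omega)$ be admissible with $b_1(N)=1$, and let $p$ be balanced. Suppose either that $\omega$ is trivial and $p(1)\neq0$, or that $\omega$ is nontrivial on $\ker\pi$. Then $p\cdot\Delta_N^{\omega\otimes\pi}$ is the twisted Alexander polynomial of an admissible pair with first Betti number one.
\end{lemma}
\begin{proof}
The polynomial $p$ is the image under $\omega\otimes\pi$ of an element
\[\tilde p=n+\sum_i\epsilon_i(g_i+g_i^{-1})\in\zz[\pi_1(N)],\qquad n\in\zz,\quad\epsilon_i=\pm1,\quad g_i\neq1.\]
We may assume that $\tilde p$ has nonzero augmentation. In the first case the augmentation is $p(1)$. In the second case we can change it by adding $2+g+g^{-1}$, where $g\in\ker\pi$ and $\omega(g)=-1$.

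Start with a small unknot. For each $i$, push a finger along $g_i$ and form a clasp of sign $\epsilon_i$. With a suitable framing, this gives a null-homotopic knot $J$ whose equivariant self-linking number in the universal cover is $\tilde p$. Let $N'$ be the result of surgery on $J$. The homomorphisms $\pi$ and $\omega$, and a lift of $\omega$ to $\zz/4$, extend from $N-J$ over $N'$.

Take coefficients in $\zz[t^{\pm1}]$, twisted by $\omega\otimes\pi$. Since $J$ is null-homotopic, it has zero intersection with every twisted 2-cycle. So the kernel of $H_1(N-J)\to H_1(N)$ is freely generated by the meridian. The framing curve represents $p$ times the meridian. We obtain an exact sequence
\[0\to\zz[t^{\pm1}]/(p)\to H_1(N';\zz[t^{\pm1}])\to H_1(N;\zz[t^{\pm1}])\to0.\]
The same argument with integer coefficients gives $b_1(N')=1$. Orders are multiplicative in exact sequences, so the lemma follows.
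\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:one:variable}]
Taut polynomials are symmetric by \cite{Parlak-alex}. Conversely, a symmetric polynomial is, up to a unit, a balanced polynomial times one of $1$, $t+1$, $t-1$, $t^2-1$. A balanced polynomial which vanishes at $1$ is a balanced multiple of $t-2+t^{-1}$. A balanced polynomial which does not vanish at $1$ is obtained by applying Lemma \ref{lem:multiply} to the solid torus.

By Lemma \ref{lem:multiply} and the Main Theorem, it remains to realize
\[t+1,\qquad t-1,\qquad t^2-1,\qquad(t-1)^2\]
by admissible pairs with first Betti number one and with $\omega$ nontrivial on $\ker\pi$. We use mapping tori of punctured surfaces $F$, with $\omega$ nontrivial on $\pi_1(F)$. The twisted Alexander polynomial is then the characteristic polynomial of the monodromy on $H_1(F;\zz_\omega)$. This group is free abelian, and its rank is minus the Euler characteristic of $F$. Multiplying $\omega$ by the mod 2 reduction of $\pi$ preserves admissibility, and replaces $t$ by $-t$.

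The torus bundle with monodromy $-\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ has first homology $\zz\oplus\zz/4$. Let $\omega$ be the reduction of a projection onto the summand $\zz/4$. In the complement of the zero section, $H_1(F;\zz_\omega)$ has rank one. This gives $t+1$ and $t-1$.

Next, remove from the same torus bundle a connected closed 2-braid around the zero section. The complement has first Betti number one. The twisted rational homology of the closed torus vanishes, so $H_1(F;\qq_\omega)$ has a basis given by the two puncture loops. The monodromy exchanges them up to sign. Its square is the identity, because $\omega$ is trivial on the braid. This gives $t^2-1$.

Finally, let $F$ be the four-punctured sphere obtained from $\rr^2/\zz^2$ by removing the 2-torsion points and dividing by $\pm1$. The map $(x,y)\mapsto(x+y,y+\tfrac12)$ induces a homeomorphism of $F$ which permutes the punctures cyclically. So its mapping torus has first homology $\zz\oplus\zz/4$, with torsion generated by a puncture loop. Let $\omega$ again be the reduction of a projection onto the torsion. Then $H_1(F;\qq_\omega)\cong H_1(\rr^2/\zz^2;\qq)$, and the monodromy acts on it unipotently, up to sign. This gives $(t-1)^2$.
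\end{proof}

\subsection{Further questions}
Our construction passes through a dense closed orbit, and so it gives little combinatorial information about the triangulations. In particular, it leaves the following open.

\begin{question}\hfill
\begin{enumerate}
\item Let $\Theta\neq0$ be a taut polynomial. Is every sufficiently large integer the number of tetrahedra of a veering triangulation with taut polynomial $\Theta$?
\item Is every nonzero veering polynomial, in the sense of \cite{LMT}, shared by infinitely many veering triangulations?
\end{enumerate}
\end{question}

For the zero polynomial, both answers are positive by \cite{Parlak-vanishing}.

\end{document}
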